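\documentclass[10pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\usepackage[headings]{fullpage}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem*{theo*}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ia}{\mathfrak{a}}
\renewcommand{\bar}[1]{\overline{#1}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\JH}{\operatorname{JH}}
\newcommand{\jh}{\mathcal{J}\mathcal{H}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\smatr}[4]{\left(\begin{smallmatrix}#1 & #2 \\ #3 & #4\end{smallmatrix}\right)}

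\title[Effective local constancy]{A short proof of effective local constancy
for the reduction of $2$-dimensional crystalline representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rozensztajn's theorem that the denominators used in
computing the reduction of a crystalline representation $V_{k,a_p}$ yield
radii of constancy in $a_p$ and in $k$. Two weights are compared by evaluating
polynomials on a finite ring. The proof gives the same radii under a weaker
condition on the weight.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and notation}

Let $k\geq 2$ be an integer and let $a_p\in\bar\Q_p$ have positive valuation.
Let $V_{k,a_p}$ be the $2$-dimensional irreducible crystalline representation
of $\Gal(\bar\Q_p/\Q_p)$ with Hodge-Tate weights $0$ and $k-1$ attached to
the polynomial $X^2-a_pX+p^{k-1}$. We are interested in how far $k$ and $a_p$
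can move without changing its semi-simplified reduction $\bar V^{ss}_{k,a_p}$.

Following the method of Buzzard and Gee \cite{BG09}, this reduction can be read
off from a representation $\bar\Theta_{k,a_p}$ of $\GL_2(\Q_p)$ given by
generators and relations. The relations are the reductions of the integral
elements of the form $(T-a_p)F$, where $T$ is a Hecke operator and $F$ may have
denominators. Rozensztajn's algorithm \cite{Roz} collects such relations until
a single possibility is left for $\bar V^{ss}_{k,a_p}$. She proved that the
size of the denominators then controls local constancy.

\begin{theo*}[Rozensztajn]
Assume that relations with denominators of valuation at most $\delta$ determine
$\bar V^{ss}_{k,a_p}$.
\begin{enumerate}
\item
If $v(a_p'-a_p)>\delta$, then $\bar V^{ss}_{k,a'_p}\simeq\bar V^{ss}_{k,a_p}$.
\item
Let $c$ be an integer with $v(a_p)+\delta<c\leq (k-2)/(p+1)$. If $k'-k$ is a
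positive multiple of
$(p-1)p^{1+\lfloor\delta\rfloor+\lfloor\log_p c\rfloor}$, then
$\bar V^{ss}_{k',a_p}\simeq\bar V^{ss}_{k,a_p}$.
\end{enumerate}
\end{theo*}

We give a new proof, for every prime $p$. It shows in addition that the
condition $c\leq(k-2)/(p+1)$ can be relaxed to
$$
k-1\geq\max\bigl(2c,\ (p+1)(\lfloor v(a_p)\rfloor+1)\bigr).
$$
Section \ref{relations} makes the hypothesis of the theorem precise, and
Section \ref{locconst} contains the proof. In Section \ref{examples} we note
that the relaxed condition holds in all the examples tabulated in \cite{Roz}.

The difficulty lies in (2). In \cite[Paragraph 9.2]{Roz}, relations are carried
from weight $k$ to weight $k'$ in a basis adapted to the powers of
$\theta=X^pY-XY^p$. This takes nine lemmas on binomial coefficients and changes
of basis, followed by a case by case computation of $T$. Here we multiply each
monomial by $X^n$ or by $Y^n$, where $n=k'-k$. The finite ring
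$\Z_p[t]/\bigl((p^{1+\lfloor\delta\rfloor})+(p,t)^c\bigr)$ satisfies the
identity $x^{c+n}=x^c$, so this operation does not change the function that a
polynomial defines on it. Equality of functions is preserved by every linear
substitution, invertible or not. Compatibility with $\GL_2(\Z_p)$ and with $T$
therefore needs no computation.

Local constancy in $a_p$, with other radii, is proved in \cite{BLZ} and
\cite{Ber12}. Local constancy in the weight, without an explicit radius, is due
to Berger \cite{Ber12}, and to Torti \cite{Tor} modulo prime powers.
Bhattacharya \cite{Bha} and Ganguli and Kumar \cite{GK} found explicit radii for
certain weights and slopes by computing the reductions. None of these results
is used in the proof, but three of our tools have close antecedents.
Evaluation on a non-reduced ring is how Ghate and Vangala
\cite[Lemma 4.1]{GV} show, using $\F_p[t]/(t^m)$, that the symmetric powers of
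$\F_p^2$ modulo a small power $\theta^m$ are periodic in the degree as
representations of $\GL_2(\F_p)$. We carry this idea over to coefficients
modulo powers of $p$ and to the operator $T$. Lemma \ref{vanishing} is a variant
of \cite[Lemma 4.3 and Remark 4.4]{BG09}. Finally, ideals such as $(p,t)^c$ are
a familiar tool in the study of slopes of modular forms, see \cite{Buz} and
\cite[Paragraph 3.2]{Pan}.

\subsection{Notation}

We put $G=\GL_2(\Q_p)$ and $K=\GL_2(\Z_p)$, and $Z$ is the center of $G$. The
valuation $v$ satisfies $v(p)=1$. Coefficients are taken in a finite extension
$\K$ of $\Q_p$ which contains $a_p$, and $a_p'$ when it occurs. Its ring of
integers is $R$, with uniformizer $\varpi$ and residue field $E$. For a real
number $\eps\geq 0$ we put $\ia_\eps=\{x\in R,\ v(x)>\eps\}$, so that
$\ia_0=\varpi R$.

Let $S_r\subset R[X,Y]$ be the module of homogeneous polynomials of degree $r$.
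For $\gamma\in\Mat_2(\Z_p)$ and $f\in S_r$ we put
$(\gamma f)(X,Y)=f((X,Y)\gamma)$. Throughout, $r=k-2$ and $r'=k'-2$.

\section{Relations with bounded denominators}
\label{relations}

\subsection{The correspondence}

Extend the action of $K$ on $S_r$ to $KZ$ by making $p\in Z$ act trivially, and
let $I(S_r)=R[G]\otimes_{R[KZ]}S_r$ be the compact induction. We write $[g,f]$
for $g\otimes f$, and $\bar I_r$ for $I(S_r)/\varpi I(S_r)$.

Let $U=\{u\in\Z_p,\ u^p=u\}\cup\{\infty\}$. Put $\gamma_u=\smatr 1{-u}0p$ for
$u\neq\infty$, and $\gamma_\infty=\smatr p001$. The Hecke operator is the
$R[G]$-linear endomorphism of $I(S_r)$ given by
\begin{equation}
\label{hecke}
T[g,f]=\sum_{u\in U}[g\gamma_u^{-1},\gamma_uf]
\end{equation}
(see \cite[Section 4]{BG09}). Let $\Theta_{k,a_p}$ be the quotient of
$I(S_r)/(T-a_p)I(S_r)$ by its $R$-torsion, and let
$\bar\Theta_{k,a_p}=\Theta_{k,a_p}/\varpi\Theta_{k,a_p}$. The kernel $M_{k,a_p}$
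of $\bar I_r\to\bar\Theta_{k,a_p}$ is the space of relations.

Breuil's correspondence $\bar\rho\mapsto\Pi(\bar\rho)$ sends semi-simple
$2$-dimensional representations of $\Gal(\bar\Q_p/\Q_p)$ over $E$ to semi-simple
finite length representations of $G$ over $E$, and is injective on isomorphism
classes \cite{Br03a}. The algorithm is founded on the following result, which
concerns one pair $(k,a_p)$ at a time. It is our only external input.

\begin{theo}[\cite{Br03b,BB10,Ber10}]
\label{langlands}
The representation $\bar\Theta_{k,a_p}$ has finite length, and
$\bar\Theta_{k,a_p}^{ss}\simeq\Pi(\bar V^{ss}_{k,a_p})$.
\end{theo}

This formulation can be found in \cite[Section 2]{BG09}, where the four values
of $a_p$ with $a_p^2\in\{4p^{k-1},(1+p)^2p^{k-2}\}$ are set aside, and in
\cite[Paragraph 3.4]{Roz} for all $a_p$. These four values have valuation at
least $(k-2)/2$, so they never occur when we vary the weight.

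\subsection{Determining the reduction}

For $\delta\geq0$, let $M_\delta\subset M_{k,a_p}$ be the image in $\bar I_r$ of
$$
\{h\in I(S_r),\ zh\in(T-a_p)I(S_r)\text{ for some $z\in R$ with }
v(z)\leq\delta\}.
$$
These are the relations with denominators of valuation at most $\delta$.

Write $\JH(Q)$ for the multiset of Jordan-H\"older factors of $Q$. Let $\jh$ be
the set of the $\JH(\Pi(\bar\rho))$, for $\bar\rho$ over $E$ with determinant a
power of the cyclotomic character.

\begin{defi}
\label{determines}
A subspace $M'\subset M_{k,a_p}$ determines $\bar V^{ss}_{k,a_p}$ if only one
element of $\jh$ is of the form $\JH(Q)$ with $Q$ a finite length quotient of
$\bar I_r/E[G]M'$.
\end{defi}

The hypothesis of the main theorem is that some $M'\subset M_\delta$ determines
$\bar V^{ss}_{k,a_p}$.

\begin{rema}
This is implied by the hypothesis of \cite[Paragraph 9.1]{Roz}, which asks that
only one element of $\jh$ be contained in $\JH(\bar I_r/E[G]M')$. The stopping
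test of the algorithm \cite[Proposition 4.2.1]{Roz} ensures that all the factors
of $\bar I_r/E[G]M'$ belong to a single element of $\jh$. That property survives
an extension of $\K$, and distinct elements of $\jh$ are disjoint by the explicit
form of Breuil's correspondence. So nothing is lost by assuming $a_p'\in\K$.
\end{rema}

\subsection{Transfer of relations}

Both parts of the theorem rest on the following observation.

\begin{prop}
\label{transfer}
Let $\Theta'=\Theta_{k',a_p'}$, and let
$\Phi:I(S_r)\to\Theta'/\ia_\delta\Theta'$ be an $R[G]$-linear map such that
$\Phi\circ(T-a_p)=0$. Let $\bar\Phi:\bar I_r\to\bar\Theta_{k',a'_p}$ be its
reduction modulo $\varpi$.
\begin{enumerate}
\item
The map $\bar\Phi$ vanishes on $M_\delta$.
\item
If $\bar\Phi$ is surjective and vanishes on a subspace $M'$ that determines
$\bar V^{ss}_{k,a_p}$, then $\bar V^{ss}_{k',a'_p}\simeq\bar V^{ss}_{k,a_p}$.
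\end{enumerate}
\end{prop}

\begin{proof}
Let $zh\in(T-a_p)I(S_r)$ with $v(z)\leq\delta$, and let $y\in\Theta'$ lift
$\Phi(h)$. Then $zy\in\ia_\delta\Theta'\subset z\varpi\Theta'$. Since $\Theta'$
is torsion-free, $y\in\varpi\Theta'$, which proves (1).

In (2), both $\bar\Theta_{k,a_p}$ and $\bar\Theta_{k',a_p'}$ are quotients of
$\bar I_r/E[G]M'$. By Theorem \ref{langlands} and Definition \ref{determines}
they have the same Jordan-H\"older factors, and we conclude by the injectivity
of $\Pi$.
\end{proof}

\section{Local constancy}
\label{locconst}

\subsection{Constancy with respect to $a_p$}

\begin{theo}
\label{trace}
Assume that a subspace of $M_\delta$ determines $\bar V^{ss}_{k,a_p}$. If
$v(a_p'-a_p)>\delta$, then $\bar V^{ss}_{k,a'_p}\simeq\bar V^{ss}_{k,a_p}$.
\end{theo}

\begin{proof}
The natural surjection
$\Phi:I(S_r)\to\Theta_{k,a_p'}/\ia_\delta\Theta_{k,a_p'}$ satisfies
$\Phi\circ(T-a_p)=(a_p'-a_p)\Phi=0$, so Proposition \ref{transfer} applies.
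\end{proof}

\subsection{Constancy with respect to the weight}

From now on $a_p\neq0$, and $b=\lfloor v(a_p)\rfloor+1$. Let $N\subset\bar I_r$
be the span of the classes of the $[g,f]$ with $f$ divisible by $\theta^b$. These
relations are known in advance \cite[Remark 4.4]{BG09}, so the algorithm can use
them without computing them. We allow them whatever the value of $\delta$.

\begin{theo}
\label{weight}
Assume that a subspace of $M_\delta+N$ determines $\bar V^{ss}_{k,a_p}$. Let
$c>v(a_p)+\delta$ be an integer, and assume that
\begin{equation}
\label{size}
k-1\geq\max(2c,(p+1)b).
\end{equation}
If $n=k'-k$ is a positive multiple of
$(p-1)p^{1+\lfloor\delta\rfloor+\lfloor\log_pc\rfloor}$, then
$\bar V^{ss}_{k',a_p}\simeq\bar V^{ss}_{k,a_p}$.
\end{theo}

Since $b\leq c$, the condition $c\leq(k-2)/(p+1)$ implies \eqref{size}. So
Theorem \ref{weight} contains part (2) of the main theorem.

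\subsubsection{Values of polynomials}

Consider the ideals $J_{\eps,m}=\ia_\eps R[t]+(p,t)^m$ of $R[t]$, for
$\eps\geq0$ and $m\geq1$.

\begin{lemm}
\label{fermat}
With $n$ as in Theorem \ref{weight}, we have
$x^{c+n}\equiv x^c\pmod{J_{\delta,c}}$ for all $x\in\Z_p[t]$.
\end{lemm}

\begin{proof}
If $x\in(p,t)$, both sides are in $(p,t)^c$. Otherwise $x^{p-1}=1+y$ with
$y\in(p,t)$. Putting $q=n/(p-1)$, we get
$x^n\equiv\sum_{i<c}\binom qi y^i$ modulo $(p,t)^c$. For $0<i<c$, the
coefficient $\binom qi=\frac qi\binom{q-1}{i-1}$ has valuation at least
$v(q)-\lfloor\log_pc\rfloor>\delta$. Hence $x^n\equiv1\pmod{J_{\delta,c}}$.
\end{proof}

Define $p+1$ points of $\Z_p[t]^2$ by $P_u=(1,t-u)$ for
$u\in U\setminus\{\infty\}$, and $P_\infty=(t,1)$. The next lemma is Hermite
interpolation.

\begin{lemm}
\label{hermite}
If $s+1\geq(p+1)m$, the map $S_s\to(R[t]/(t^m))^{U}$, $f\mapsto(f(P_u))_u$, is
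surjective.
\end{lemm}

\begin{proof}
By Nakayama's lemma we may replace $R$ by $E$. The kernel then consists of the
forms divisible by $X^m$ and by $(Y+uX)^m$ for all $u\in\F_p$, that is, by
$\theta^m$. Its codimension is $(p+1)m$, which is the dimension of the target.
\end{proof}

\begin{lemm}
\label{vanishing}
Let $m>v(a_p)+\eps$ and $s+1\geq(p+1)m$. If $f\in S_s$ satisfies
$f(P_u)\in J_{\eps,m}$ for all $u\in U$, then for all $g\in G$ the image of
$[g,f]$ in $\Theta_{s+2,a_p}$ lies in $\ia_\eps\Theta_{s+2,a_p}$.
\end{lemm}

\begin{proof}
By Lemma \ref{hermite}, $\ia_\eps S_s$ maps onto $\ia_\eps(R[t]/(t^m))^U$. So
after subtracting from $f$ an element of $\ia_\eps S_s$, we may assume that
$f(P_u)\in(p,t)^m$ for all $u$. Substituting $pt$ for $t$, we see that the
polynomials $f(1,pt-u)$ and $f(pt,1)$ are divisible by $p^m$. They have the same
coefficients as $\gamma_uf=f(X,pY-uX)$ and $\gamma_\infty f=f(pX,Y)$. Hence
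$T[g,f]\in p^mI(S_s)$ by \eqref{hecke}. In the torsion-free module
$\Theta_{s+2,a_p}$ we have $T[g,f]=a_p[g,f]$, so the image of $[g,f]$ is
divisible by $p^m/a_p\in\ia_\eps$.
\end{proof}

\subsubsection{Proof of Theorem \ref{weight}}

Let $\Theta'=\Theta_{k',a_p}$ and $J=J_{\delta,c}$. For $f'\in S_{r'}$, write
$\cl{g,f'}$ for the image of $[g,f']$ in $\Theta'/\ia_\delta\Theta'$. We have
$r+1\geq2c$ and $n>(p-1)c$, so $r'+1\geq(p+1)c$. Thus Lemma \ref{vanishing}
applies in degree $r'$, both for $(\eps,m)=(\delta,c)$ and for
$(\eps,m)=(0,b)$.

Since $r\geq2c-1$, every monomial of degree $r$ has an exponent at least $c$.
Define an $R$-linear map $\phi:S_r\to S_{r'}$ by
$$
\phi(X^iY^j)=
\begin{cases}
X^{i+n}Y^j&\text{if }i\geq c,\\
X^iY^{j+n}&\text{otherwise.}
\end{cases}
$$
By Lemma \ref{fermat},
\begin{equation}
\label{values}
\phi(f)(P)\equiv f(P)\pmod J\qquad\text{for all $f\in S_r$ and
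$P\in\Z_p[t]^2$.}
\end{equation}
Let $\gamma\in\Mat_2(\Z_p)$. By \eqref{values}, the values of $\phi(\gamma f)$
and of $\gamma\phi(f)$ at $P_u$ are both congruent to $f(P_u\gamma)$ modulo $J$.
Lemma \ref{vanishing}, applied to their difference, gives
\begin{equation}
\label{commute}
\cl{g,\phi(\gamma f)}=\cl{g,\gamma\phi(f)}\qquad\text{for all }g\in G.
\end{equation}
Taking $\gamma\in K$ in \eqref{commute}, we see that $\Phi[g,f]=\cl{g,\phi(f)}$
defines an $R[G]$-linear map $I(S_r)\to\Theta'/\ia_\delta\Theta'$. Taking
$\gamma=\gamma_u$, and using \eqref{hecke} in both weights, we find
$$
\Phi(T[g,f])=\sum_{u\in U}\cl{g\gamma_u^{-1},\phi(\gamma_uf)}
=\sum_{u\in U}\cl{g\gamma_u^{-1},\gamma_u\phi(f)}=a_p\Phi[g,f].
$$

By Proposition \ref{transfer}, it remains to check that $\bar\Phi$ is surjective
and vanishes on $N$. As $J\subset J_{0,b}=(\varpi,t^b)$, congruence
\eqref{values} and Lemma \ref{vanishing} for $(\eps,m)=(0,b)$ show the
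following: if $f\in S_r$ and $f'\in S_{r'}$ satisfy
$$
f(P_u)\equiv f'(P_u)\pmod{(\varpi,t^b)}\qquad\text{for all }u\in U,
$$
then $\bar\Phi[g,f]$ is the image of $[g,f']$ in $\bar\Theta_{k',a_p}$. Given
$f'$, such an $f$ exists by Lemma \ref{hermite}, because $r+1\geq(p+1)b$. So
$\bar\Phi$ is surjective. If $\theta^b$ divides $f$, we can take $f'=0$, because
$\theta(P_u)\in(p,t)$. So $\bar\Phi$ vanishes on $N$. \qed

\section{Examples}
\label{examples}

In the tables of \cite[Section 10]{Roz}, the condition $c\leq(k-2)/(p+1)$ holds
only for the weights $44$ and $104$, whereas \eqref{size} holds in every line.
Here are some of the new cases. We take $\delta$ from those tables without
recomputing it, and $c=\lfloor v(a_p)+\delta\rfloor+1$. By Theorem \ref{weight},
the reduction is unchanged when a positive multiple of the last entry is added
to $k$.

\medskip

\begin{center}
\renewcommand{\arraystretch}{1.25}
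\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$p$ & $k$ & $a_p$ & $\delta$ & $c$ & condition of \cite{Roz} &
condition \eqref{size} & period\\
\hline
$3$ & $23$ & $3\sqrt{30}\cdot19$ & $7/2$ & $6$ & $k\geq26$ & $k\geq13$ &
$2\cdot3^5$\\
\hline
$5$ & $17$ & $5\sqrt5\cdot13\sqrt7$ & $5/2$ & $5$ & $k\geq32$ & $k\geq13$ &
$4\cdot5^4$\\
\hline
$5$ & $24$ & $5\sqrt{11\cdot21}$ & $3$ & $5$ & $k\geq32$ & $k\geq13$ &
$4\cdot5^5$\\
\hline
$5$ & $27$ & $5^2\sqrt{10}$ & $4$ & $7$ & $k\geq44$ & $k\geq19$ &
$4\cdot5^6$\\
\hline
$7$ & $31$ & $7^2\sqrt7$ & $3$ & $6$ & $k\geq50$ & $k\geq25$ &
$6\cdot7^4$\\
\hline
\end{tabular}
\end{center}

\end{document}
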